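\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\EB}{\mathbb{E}}
\newcommand{\PB}{\mathbb{P}}
\newcommand{\PM}{\mathcal{P}}
\newcommand{\FPM}{\mathcal{P}_{\Delta}}
\newcommand{\SPM}{\overline{\mathcal{P}}_{\Delta}}
\newcommand{\bP}{\bm{P}}
\newcommand{\Pstar}{\bm{P}^{\star}}
\newcommand{\hstar}{h^{\star}}
\newcommand{\hdif}{h^{\star}_{\mathrm{dif}}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\KL}{D_{\mathrm{KL}}}

\title{Optimal Detection Rules for Language Model Watermarks:\\ Short Proofs by Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Ruan, Wang, Long, and Su found the score function that detects the Gumbel-max watermark most efficiently when no token has probability above $1-\Delta$. Their proof maximizes a convex functional over a polytope of token distributions. We replace this optimization by one pointwise inequality. The pivotal statistic is distributed as $Z^S$, where $Z$ is a product of two uniform variables and $S$ is a random length. Wrapping the unit interval around a circle of circumference $1-\Delta$ shows that $S$ never exceeds its least-favorable counterpart. The full theorem, including its equality cases, then follows from Jensen's inequality. A second coupling gives a one-page proof of their two theorems on the inverse transform watermark, under a weaker hypothesis and with explicit bounds.
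\end{abstract}

\section{Introduction}

A large language model (LLM) writes by drawing one token at a time from a vocabulary $\{1,\dots,N\}$, according to a next-token prediction (NTP) distribution $\bP=(P_1,\dots,P_N)$. A watermark makes each draw a function of pseudorandom numbers that a verifier can recompute. The verifier does not know $\bP$, and so needs a test that performs well over a whole class of NTP distributions. Li, Ruan, Wang, Long, and Su \cite{li} made this a minimax problem and studied it for the following two schemes. Throughout, $W$ is the emitted token, and ``uniform'' means uniform on $(0,1)$ unless we say otherwise.

\paragraph*{Gumbel-max watermark \cite{aaronson}}
Each token $w$ receives an independent uniform number $U_w$. The model emits the token that maximizes $U_w^{1/P_w}$ among those with $P_w>0$. The verifier records $Y=U_W$.

\paragraph*{Inverse transform watermark \cite{kuditipudi}}
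A uniformly random permutation $\pi$ gives token $w$ the rank $\pi(w)$. In order of rank, the tokens occupy consecutive subintervals of $[0,1]$ of lengths $P_w$. The model emits the token whose interval contains an independent uniform number $U$. The verifier records $Y=|U-\eta(\pi(W))|$, where $\eta(i)=(i-1)/(N-1)$.

\subsection{This Paper}

The main theorem of \cite{li}, Theorem~3.2 there, gives the optimal score for the Gumbel-max watermark and the least-favorable NTP distribution. Theorems~4.1 and~4.2 there are its large-vocabulary counterparts for the inverse transform watermark. We prove all three from the definitions.

\begin{enumerate}
\item[] \textbf{A coupling for the Gumbel-max watermark.}
The difficulty in the main theorem is to show that a single NTP distribution is the worst in its class. In Section~\ref{sec:gumbel} we construct its pivot $Y^\star$ together with the pivot $Y$ of any other member of the class, so that $Y\ge Y^\star$ always. The construction consists of reducing a uniform number modulo $1-\Delta$. It requires no convexity in $\bP$, no description of extreme points, no majorization theorem, and no integration by parts.

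\item[] \textbf{A coupling for the inverse transform watermark.}
In Section~\ref{sec:inverse} we show that the pivot equals a scaled triangular variable up to an error controlled by two second moments. This replaces the concentration estimates for permuted sums and the exchanges of limits in \cite[Section~4.2 and Appendix~C]{li}. It also removes a factor $\log N$ from the hypothesis.
\end{enumerate}

\subsection{Related Work}

The closest work is \cite{li} itself. Its proof of the main theorem shows by a Hessian computation that the distribution function of the pivot is convex in $\bP$. It transfers this convexity to a moment-generating function by integration by parts, and finds the vertices of the class by an induction. Appendix~B of \cite{li} notes that a theorem on majorization (see \cite{moa}) can replace the induction, and that variant is the shortest earlier proof we know. Cai, Li, Long, Su, and Wen \cite{cai} use Schur-convexity to treat an extension with repeated pseudorandom numbers, and Ye \cite{ye} obtains power envelopes from a pointwise bound on the distribution function of the pivot. Thus the stochastic ordering of the pivots is already known. Our contribution is its direct construction, in which the inequality $S\le S^\star$ does the work of majorization.

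Several ingredients are borrowed. The law of the Gumbel-max pivot is from \cite{fernandez,piet}, and our derivation of its density is the usual one \cite{li,ma}. That $(V_1V_2)^{V}$ is uniform for independent uniform $V_1,V_2,V$ is a well-known exercise, and a case of the beta--gamma identity. Laying intervals end to end and cutting them into rows of equal length is McNaughton's wrap-around rule from scheduling \cite{mcnaughton}. Deriving a minimax test from a stochastically extreme alternative goes back at least to Huber \cite{huber}, and our closing use of Jensen's inequality is the Donsker--Varadhan step of \cite{li}. Finally, representing a random permutation by the ranks of independent uniform variables is standard in rank statistics.

\section{The Detection Framework}\label{sec:framework}

This section recalls the definitions of \cite{li}. As in that paper, pseudorandom numbers are treated as random.

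\subsection{Pivotal Statistics}

Under the null hypothesis the token $W$ is independent of the pseudorandom numbers. For both watermarks the law $\mu_0$ of $Y$ is then free of the law of $W$, which is why $Y$ is called a pivot. Under the alternative, $W$ is emitted by the watermarked model and $Y$ has a law $\mu_{1,\bP}$. We write $\EB_0$ and $\EB_{1,\bP}$ for the two expectations, and $P_{(1)}\ge P_{(2)}$ for the two largest entries of $\bP$.

\subsection{Class-Dependent Efficiency}

A \emph{score} is a real-valued measurable function $h$ on $(0,1)$. The associated test declares a text watermarked when the sum of $h(Y)$ over its tokens is large. The \emph{efficiency rate} of $h$ over a class $\PM$ is
\begin{equation}\label{eq:rate}
R_{\PM}(h)=-\inf_{\theta\ge0}\,\sup_{\bP\in\PM}L(\theta h,\bP),
\qquad
L(h,\bP)=\EB_0h(Y)+\log\EB_{1,\bP}\,\re^{-h(Y)},
\end{equation}
where $L(h,\bP)=+\infty$ if the last expectation is infinite. This rate is a lower bound on the exponent at which the Type~II error decays \cite[Theorem~2.1]{li}, but we use only its definition. For $0\le\Delta\le1-1/N$, the \emph{$\Delta$-regular class} is
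\[
\FPM=\{\bP: P_{(1)}\le 1-\Delta\}.
\]

\section{Application to the Gumbel-max Watermark}\label{sec:gumbel}

In this section $Y=U_W$, so $\mu_0$ is the uniform law.

\subsection{Main Results}

Put $a=1-\Delta$, $k=\lfloor 1/a\rfloor$, and $b=1-ka$. Define
\[
\Pstar=(\underbrace{a,\dots,a}_{k\text{ times}},b,0,\dots,0),
\qquad
\hstar(r)=\log\bigl(k\,r^{1/a-1}+r^{1/b-1}\bigr),
\]
where the entry $b$ and the term $r^{1/b-1}$ are omitted if $b=0$. Since $a\ge1/N$, at most $N$ entries are needed, and $\Pstar\in\FPM$. These are the least-favorable distribution and the optimal score of \cite{li}, whose parameter $\widetilde\Delta$ is our $1-b$.

\begin{thm}[{\cite[Theorem 3.2]{li}}]\label{thm:gumbel}
For every score $h$ and every $\bP\in\FPM$,
\begin{equation}\label{eq:saddle}
L(\hstar,\bP)\le L(\hstar,\Pstar)\le L(h,\Pstar).
\end{equation}
Consequently, $\hstar$ has the largest efficiency rate, and this rate is attained at $\Pstar$:
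\begin{equation}\label{eq:optimal}
R_{\FPM}(h)\le R_{\FPM}(\hstar)=R_{\{\Pstar\}}(\hstar)=\KL(\mu_0,\mu_{1,\Pstar}).
\end{equation}
The second inequality in \eqref{eq:saddle} is an equality if and only if $h-\hstar$ is constant almost everywhere. For $\Delta>0$, the first is an equality if and only if $\bP$ is a rearrangement of $\Pstar$.
\end{thm}

\subsection{Proof of Theorem \ref{thm:gumbel}}

Let $Z$ be the product of two independent uniform variables. The first lemma writes the pivot as a random power of $Z$.

\begin{lem}\label{lem:power}
The law $\mu_{1,\bP}$ has density $f_{\bP}(r)=\sum_{w:P_w>0}r^{1/P_w-1}$. Moreover, suppose that $(W,S)$ is independent of $Z$, that $W\sim\bP$, and that $S$ is uniform on $[0,P_W]$ given $W$. Then $Z^S\sim\mu_{1,\bP}$.
\end{lem}

The second lemma is the key step.

\begin{lem}[Wrapping Lemma]\label{lem:wrap}
For every $\bP\in\FPM$ there are random variables $Y\sim\mu_{1,\bP}$ and $Y^\star\sim\mu_{1,\Pstar}$ with $Y\ge Y^\star$.
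\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:power}]
Let $P_w>0$. Given $U_w=r$, token $w$ is emitted when $U_j<r^{P_j/P_w}$ for all $j\ne w$, which has probability $r^{1/P_w-1}$. Summing over $w$ gives $f_{\bP}$. This density is the mixture, with weights $P_w$, of the laws of $V^{P_w}$ for uniform $V$.

If $V$ is uniform and independent of $Z$, then $Z^V$ is also uniform, because it lies in $[0,1]$ and has moments
\[
\EB Z^{mV}=\int_0^1\frac{\rd v}{(1+mv)^2}=\frac1{1+m},\qquad m=1,2,\dots.
\]
So, given $W=w$, the variable $Z^S=(Z^{S/P_w})^{P_w}$ has the law of $V^{P_w}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:wrap}]
Cut $[0,1)$ into consecutive half-open intervals $I_1,\dots,I_N$ of lengths $P_1,\dots,P_N$. Let $X$ be uniform and independent of $Z$, and let $W$ be the index with $X\in I_W$. Since $P_w\le a$, reduction modulo $a$ maps $I_w$ one-to-one, by translating at most two pieces, onto a set $J_w\subset[0,a)$ of length $P_w$. Define
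\[
S^\star=X\bmod a,
\qquad
S=\operatorname{length}\bigl(J_W\cap[0,S^\star]\bigr)\le S^\star .
\]
Given $W=w$, the variable $S^\star$ is uniform on $J_w$, and hence $S$ is uniform on $[0,P_w]$. By Lemma~\ref{lem:power}, $Y=Z^S$ has law $\mu_{1,\bP}$.

When the same construction is applied to $\Pstar$, every nonempty $I_w$ starts at a multiple of $a$, so $S=S^\star$. As $S^\star$ does not depend on $\bP$, this shows that $Y^\star=Z^{S^\star}$ has law $\mu_{1,\Pstar}$. Finally, $Z\le1$ and $S\le S^\star$ give $Y\ge Y^\star$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gumbel}]
The score $\hstar=\log f_{\Pstar}$ is non-decreasing. It is integrable because $r^{1/a-1}\le f_{\Pstar}(r)\le N$, and $\EB_0\hstar=-D$ with $D=\KL(\mu_0,\mu_{1,\Pstar})$. By Lemma~\ref{lem:wrap},
\begin{equation}\label{eq:mgf}
\EB_{1,\bP}\,\re^{-\hstar}=\EB\,\re^{-\hstar(Y)}\le\EB\,\re^{-\hstar(Y^\star)}=\int_0^1\frac{f_{\Pstar}(r)}{f_{\Pstar}(r)}\,\rd r=1 .
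\end{equation}
Thus $L(\hstar,\bP)\le L(\hstar,\Pstar)=-D$. For any score $h$, Jensen's inequality gives\footnote{No integrability of $h$ is assumed. If $\EB_{1,\bP}\re^{-h}=\infty$, then $L(h,\bP)=+\infty$ by convention. Otherwise $-h\le f_{\bP}\re^{-h}+|\log f_{\bP}|$, and the right side is integrable, so $\EB_0h$ exists in $(-\infty,+\infty]$. The inequality is trivial when $\EB_0h=+\infty$.}
\begin{equation}\label{eq:jensen}
L(h,\Pstar)=\EB_0h+\log\EB_0\,\re^{\hstar-h}\ge\EB_0\hstar=-D .
\end{equation}
This proves \eqref{eq:saddle}. Now let $\PM$ be $\FPM$ or $\{\Pstar\}$. Applying \eqref{eq:jensen} to $\theta h$ gives $R_{\PM}(h)\le D$ for every $h$, and taking $\theta=1$ in \eqref{eq:rate} gives $R_{\PM}(\hstar)\ge D$. This proves \eqref{eq:optimal}.

Equality holds in \eqref{eq:jensen} exactly when $\hstar-h$ is constant almost everywhere. If $\Delta>0$, then $\hstar$ is strictly increasing, so equality holds in \eqref{eq:mgf} exactly when $Y=Y^\star$ almost surely. Given $Y\ge Y^\star$, this is the same as $f_{\bP}=f_{\Pstar}$. Distinct powers of $r$ are linearly independent, so the last condition says that $\bP$ is a rearrangement of $\Pstar$.
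\end{proof}

\section{Application to the Inverse Transform Watermark}\label{sec:inverse}

In this section $Y=|U-\eta(\pi(W))|$, and all limits are as $N\to\infty$ unless indicated. Let $T$ denote a \emph{triangular} variable, meaning that $\PB(T>r)=(1-r)^2$ for $r\in[0,1]$. We again write $a=1-\Delta$.

\subsection{Main Results}

\paragraph*{Asymptotic distributions}
When all tokens but one have small probability, only the largest probability affects the limiting law.

\begin{thm}[{cf.\ \cite[Theorem 4.1]{li}}]\label{thm:limit}
Under the null hypothesis, $\PB(Y\le r)\to1-(1-r)^2$ for $r\in[0,1]$. Under the alternative, if $P_{(1)}\to a>0$ and $P_{(2)}\to0$, then $\PB(Y\le r)\to1-(1-r/a)^2$ for $r\in[0,a]$.
\end{thm}

\paragraph*{Optimal score function}
Fix $\Delta\in(0,1)$ and a sequence $\varepsilon_N\to0$. Let
\[
\SPM=\{\bP:P_{(1)}\le a,\ P_{(2)}\le\varepsilon_N\},
\qquad
\overline R_\Delta(h)=\liminf_{N\to\infty}R_{\SPM}(h).
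\]
The log-ratio of the density of $aT$ to that of $T$ is
\[
\hdif(r)=\log\frac{a-r}{a^2(1-r)}\quad\text{for }0\le r<a,
\]
and we set $\hdif=-\infty$ on $[a,1]$. Let $h_M$ be $\hdif$ clipped to $[-M,M]$.

\begin{thm}[{cf.\ \cite[Theorem 4.2]{li}}]\label{thm:inverse}
For every $M\ge\log(1/a)$,
\[
\overline R_\Delta(h_M)\ge M\Delta^2-\log(1/a).
\]
In particular, $\overline R_\Delta(h_M)\to\infty$ as $M\to\infty$.
\end{thm}

\begin{rem}
The versions in \cite{li} assume $P_{(2)}\log N\to0$ and $\varepsilon_N\log N\to0$, respectively, so they follow from these. We omit $\Delta=1$, for which the class is empty and the score is undefined.
\end{rem}

\subsection{Proof of Theorems \ref{thm:limit} and \ref{thm:inverse}}

Both theorems follow from one estimate, which we prove in Section~\ref{sec:triangle}.

\begin{lem}\label{lem:triangle}
For every $N\ge2$ and every $\bP$ there are $Y\sim\mu_{1,\bP}$ and a triangular $T$ with
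\[
\EB\,|Y-P_{(1)}T|\le\sqrt{P_{(2)}}+1/\sqrt N .
\]
\end{lem}

The lemma also covers the null hypothesis. There $\pi(W)$ is uniform on $\{1,\dots,N\}$ and independent of $U$, just as it is under the alternative with $\bP=(1,0,\dots,0)$.

\begin{proof}[Proof of Theorem \ref{thm:limit}]
By Lemma~\ref{lem:triangle}, $Y$ converges in distribution to $T$ under the null and to $aT$ under the alternative. Both limits have continuous distribution functions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inverse}]
On $[0,a)$ the function $\hdif$ is smooth and decreases from $\log(1/a)$ to $-\infty$. Hence $h_M=\max\{\hdif,-M\}$ is Lipschitz, and $g=\re^{-h_M}$ is Lipschitz and non-decreasing. By Lemma~\ref{lem:triangle}, uniformly in $\bP\in\SPM$,
\[
\EB_{1,\bP}\,g(Y)\le\EB\,g(P_{(1)}T)+o(1)\le\EB\,g(aT)+o(1)\le1+o(1).
\]
The last step holds because, on $[0,a)$, $g$ is at most the ratio of the density of $T$ to that of $aT$. Also $h_M\le\log(1/a)$ everywhere and $h_M=-M$ on $[a,1]$, so
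\[
\EB_0h_M(Y)\to\EB\,h_M(T)\le\log(1/a)-M\,\PB(T\ge a)=\log(1/a)-M\Delta^2 .
\]
Take $\theta=1$ in \eqref{eq:rate} and combine the two displays.
\end{proof}

\subsubsection{Proof of Lemma \ref{lem:triangle}}\label{sec:triangle}

Label the tokens so that $P_1=P_{(1)}$. Let $\pi$ be the ranking of independent uniform variables $X_1,\dots,X_N$, drawn independently of $U$. Let $V\in[0,1]$ be the relative position of $U$ within the interval of the emitted token $W$. Whatever the values of the $X_j$, we have $W\sim\bP$, and $V$ is uniform and independent of $W$. Hence $W,V,X_1,\dots,X_N$ are independent. Put
\[
X=X_W,\qquad B_W=V,\qquad B_j=\mathbf 1\{X_j<X\}\quad(j\ne W).
\]
Then $X$ is uniform and independent of $W$. Given $(W,X)$, the $B_j$ are independent, and those with $j\neq W$ are Bernoulli with mean $X$. Since $U=\sum_jP_jB_j$ and $\pi(W)-1=\sum_{j\ne W}B_j$,
\[
U-\eta(\pi(W))=P_1(B_1-X)
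+\underbrace{\sum_{j\ge2}P_j(B_j-X)}_{A_1}
-\underbrace{\frac1{N-1}\sum_{j\ne W}(B_j-X)}_{A_2}.
\]
Given $(W,X)$, the differences $B_j-X$ are independent, are bounded by $1$ in absolute value, and are centered except possibly for $j=W$. All cross terms therefore vanish, and
\[
\EB A_1^2\le\sum_{j\ge2}P_j^2\le P_{(2)},
\qquad
\EB A_2^2\le\frac1{4(N-1)}\le\frac1N .
\]
With $T=|B_1-X|$ we have $|Y-P_1T|\le|A_1|+|A_2|$, which gives the stated bound.

It remains to check that $T$ is triangular. Given $W=1$, it is the distance between two independent uniform variables, which is triangular. Given $W\ne1$, it equals $X$ when $B_1=0$ and $1-X$ when $B_1=1$, so it exceeds $r$ with probability
\[
\int_r^1(1-x)\,\rd x+\int_0^{1-r}x\,\rd x=(1-r)^2 .
\]
This proves the lemma. \qed

\section{Discussion}

The wrapping argument explains the form of the optimal Gumbel-max score. The bound $P_w\le1-\Delta$ is used only to ensure that no token's interval overlaps itself on a circle of circumference $1-\Delta$. The unit interval goes around this circle $\lfloor1/(1-\Delta)\rfloor$ times and leaves a remainder. The least-favorable distribution assigns one token to each full turn and one to the remainder.

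The coupling for the inverse transform watermark is only approximate, and it is informative when $P_{(2)}$ is small. It does not identify a least-favorable distribution in $\FPM$ for a fixed vocabulary. It would be interesting to know whether an exact coupling can do so.

\end{document}
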